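# Odd Schur superalgebras and a categorification of odd symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We categorify the Hopf superalgebra of odd symmetric functions, answering a question of Ellis and Khovanov. We use two towers of quasi-hereditary superalgebras over $\mathbb Z$, both of which reduce modulo 2 to the classical Schur algebras. The first consists of the $q$-Schur algebras at $q=-1$ with a suitable $\mathbb Z/2$-grading. The second, the tower of odd Schur superalgebras, is built from the spin Hecke algebra at an eighth root of unity. It has a Frobenius map onto the first, and in characteristic zero its simple modules satisfy a Steinberg tensor product theorem with two steps.

## 1 Introduction

### 1.1 Odd symmetric functions and categorification

The ring $\Lambda^1$ of symmetric functions enters categorification in two ways. As the cohomology of the infinite Grassmannian, it is a ring of morphisms. It is also the Grothendieck ring of polynomial representations of general linear groups, in any characteristic. There $h_\lambda$, $e_\lambda$ and $s_\lambda$ are the characters of products of symmetric powers, products of exterior powers, and Schur functors.

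Ellis and Khovanov [EK] found an odd counterpart $\Lambda^{-1}$, a Hopf superalgebra with a bilinear form and with analogues of these three bases. Its role as a ring of morphisms is well established. It underlies the odd nilHecke algebra [EKL], the odd categorification of quantum $\mathfrak{sl}_2$ [EL], and derived equivalences for spin symmetric groups [BK]. The problem of realizing $\Lambda^{-1}$ as a Grothendieck ring was raised in [EK, §2.2] and has, to our knowledge, remained open. The obstacle is signs. Odd Schur functions have norm $\pm1$, and their structure constants are signed counts of tableaux [E].

We solve this problem. For a sign $\sigma=\pm1$, let $H_n$ be the superalgebra with odd generators $u_1,\dots,u_{n-1}$ and relations

$$u_i^2=0,\qquad u_iu_j=\sigma u_ju_i\ \ (|i-j|>1),\qquad u_iu_{i+1}u_i+u_i=u_{i+1}u_iu_{i+1}+u_{i+1}.\tag{1.1}$$

For $\sigma=1$ this is the Hecke algebra at $q=-1$. For $\sigma=-1$ it is Wang's spin Hecke algebra [W] at a primitive eighth root of unity. In characteristic 2 both are the group algebra of the symmetric group $\mathfrak S_n$, with $s_i=1+u_i$.

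The trivial module, on which every $u_i$ acts by zero, is a supermodule. Inducing it from parabolic subalgebras gives permutation supermodules $M^\alpha$, and we put $S(n)=\operatorname{End}_{H_n}(\bigoplus_\alpha M^\alpha)$.

**Main Theorem.** *Over any field and for either sign $\sigma$, the superalgebra $S(n)$ is quasi-hereditary, with simple modules indexed by the partitions of $n$. Let $K$ be the sum over $n$ of the Grothendieck groups of $S(n)$-supermodules, and let $\pi$ be the class of the parity shift. Then*

$$K/(\pi+1)\cong\Lambda^{-1},\qquad K/(\pi-1)\cong\Lambda^{1}.$$

*Induction, restriction and an Euler form give the product, the coproduct and the bilinear form. The functions $h_\lambda$ are classes of injective modules, the $e_\lambda$ are classes of products of one-dimensional modules, and the $s_\lambda$ are the classes of the costandard modules.*

For $\sigma=1$, the algebra $S(n)$ is Morita equivalent to the $q$-Schur algebra of Dipper and James [DJ] at $q=-1$. For $\sigma=-1$ it appears to be new, and we call it the *odd Schur superalgebra*. It is a second lift to characteristic zero of the Schur algebra in characteristic 2. When the ground field has characteristic 2, the theorem says that polynomial representations of general linear groups carry a hidden parity, and that their supercharacters are the odd symmetric functions.

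The closest earlier work is that of Lauda and Russell [LR], who showed that odd symmetric polynomials are the invariants of the Hecke algebra at $q=-1$ acting on skew polynomials. Thibon and Ung [TU] had obtained quantum quasi-symmetric functions from filtrations of induced modules over the 0-Hecke algebra. Tsuchioka [Ts] classified the simple modules of the Hecke–Clifford algebra, which is Morita super-equivalent to the spin Hecke algebra, at eighth roots of unity among others. Du and Wan [DW] and Mori [Mo] studied permutation modules for the Hecke–Clifford algebra. Theirs are induced from the ordinary Hecke subalgebra and differ from ours.

### 1.2 Outline of this paper

Section 2 proves a Mackey decomposition for the $M^\alpha$ in which each double coset has the parity of its length. This is the source of the signs in $\Lambda^{-1}$.

Section 3 constructs a basis of $S(n)$ indexed by pairs of semistandard tableaux and deduces quasi-heredity. The basis is modelled on those of Green [G2] and Murphy [Mu]. When $\sigma=-1$ the elements $u_i-1$ do not satisfy the braid group relations, so we argue with leading terms instead.

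Section 4 completes the proof of the Main Theorem. It also realizes odd Littlewood–Richardson coefficients as superdimensions.

Section 5 constructs a Frobenius map from the odd Schur superalgebra onto the $q$-Schur algebra at $q=-1$. The latter has a Frobenius map of its own, and we obtain a Steinberg theorem with two steps in characteristic zero. Objects of this kind are asked for in [LW, Remark 2.1], in connection with Lusztig's generations of characters [L]; Angiono [A] proposed one for $\mathfrak{sl}_2$. We do not determine the simple characters with restricted highest weight, and we do not claim that they are Lusztig's. Section 6 is an appendix of data in degree 4.

## 2 The definition of the Schur superalgebras

### 2.1 Two towers of superalgebras

Fix a field $\Bbbk$ and a sign $\sigma$. We write $H_n^\pm$, $S^\pm(n)$ and so on when the sign matters.

*Graded* means $\mathbb Z/2$-graded. The parity shift is $\Pi$, and $\dim_\pi V=\dim V_0+\pi\dim V_1$, where $\pi^2=1$. In tensor products of algebras, modules and maps, interchanging two odd symbols costs a factor $\sigma$. Modules over $H_n$ are finite-dimensional graded right modules. Homomorphisms act on the left, need not be even, and are graded by their parity.

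Compositions have positive parts, and any zero parts that arise are deleted. We write $\alpha\beta$ for concatenation, $\alpha^{\rm rev}$ for reversal, $\alpha^+$ for the partition obtained by sorting $\alpha$, and $\omega$ for $(1,\dots,1)$. Partitions are ordered lexicographically.

Choose a reduced expression for each $w\in\mathfrak S_n$, and let $u_w$ be the corresponding product of generators.

**Lemma 2.1.** *The $u_w$ form a basis of $H_n$. The same holds over $\mathbb Z$.*

*Proof.* By Tits' solution of the word problem and (1.1), two reduced products for $w$ agree up to a sign and shorter products, and a nonreduced product is a combination of shorter ones. So the $u_w$ span over $\mathbb Z$, and it suffices to show that the dimension over $\mathbb C$ is $n!$.

For $\sigma=1$, the elements $T_i=u_i-1$ turn (1.1) into the presentation of the Hecke algebra at $q=-1$. For $\sigma=-1$, Wang [W, §3] proves that the $\mathbb C(t)$-algebra with relations

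$$R_i^2=-(t^2+t^{-2}),\qquad R_iR_j=-R_jR_i\ \ (|i-j|>1),$$

$$R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=(t-t^{-1})^2(R_{i+1}-R_i)$$

has dimension $n!$. The $\mathbb C[t^{\pm1}]$-algebra with these relations is spanned by $n!$ monomials, so it is free of rank $n!$. Specialize $t$ to a primitive eighth root of unity and put $u_i=R_i/(t-t^{-1})$. ∎

The associated graded algebra for the filtration by length is the nilCoxeter algebra if $\sigma=1$, and its odd analogue if $\sigma=-1$.

A composition $\alpha$ of $n$ divides $\{1,\dots,n\}$ into *blocks* and defines a parabolic subalgebra $H_\alpha\cong H_{\alpha_1}\otimes H_{\alpha_2}\otimes\cdots$. The algebra $H_n$ is free over $H_\alpha$, with a basis indexed by minimal coset representatives. For a module $X$, put

$$X^\alpha=\{x\in X: xu_i=0\text{ for all }u_i\in H_\alpha\}.$$

The relations (1.1) are preserved by the *flip* $u_i\mapsto u_{n-i}$ and by reversing products. The latter makes the linear dual $X^*$ a module, with $(\xi u_i)(x)=\xi(xu_i)$.

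### 2.2 Permutation modules and words

Let $M^\beta=\Bbbk\otimes_{H_\beta}H_n$, with even generator $m_\beta$. Thus $\operatorname{Hom}(M^\alpha,X)=X^\alpha$.

The module $M^\beta$ has the basis $m_\beta u_d$, where $d$ is minimal in $\mathfrak S_\beta d$. These $d$ correspond to the words $\mathbf a=a_1\cdots a_n$ of content $\beta$, and we write $[\mathbf a]=m_\beta u_d$. The *length* $\ell(\mathbf a)=\ell(d)$ is the number of inversions of $\mathbf a$. Modulo words of length at most $\ell(\mathbf a)$,

$$[\mathbf a]u_i\equiv\begin{cases}\pm[\mathbf a s_i]&\text{if }a_i<a_{i+1},\\ 0&\text{otherwise.}\end{cases}\tag{2.1}$$

In the first case we call $\mathbf a\mapsto\mathbf as_i$ an *ascent swap*. A homogeneous vector has *leading word* $\mathbf a$ if it equals $\pm[\mathbf a]$ plus a combination of shorter words.

We will use two consequences of (2.1). Multiplying by generators along a sequence of ascent swaps moves the leading word along that sequence. And if $xu_i=0$, then none of the longest words occurring in $x$ has an ascent at $i$.

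**Lemma 2.2.** *Let $\mathbf t$ be the weakly decreasing word of content $\alpha$.*

1. *There is a homogeneous isomorphism $M^{\alpha^{\rm rev}}\cong(M^\alpha)^*$.*
2. *Some vector of $M^\alpha$ with leading word $\mathbf t$ is killed by every $u_i$.*

*Both the isomorphism and the vector are defined over $\mathbb Z$.*

*Proof.* The word $\mathbf t$ is the unique longest word. Let $\xi\in(M^\alpha)^*$ be the coefficient of $[\mathbf t]$. If $t_i=t_{i+1}$, then $\xi([\mathbf a]u_i)=0$ for all $\mathbf a$. This follows from (2.1) when $\mathbf a\ne\mathbf t$, and from parity when $\mathbf a=\mathbf t$. So $m_{\alpha^{\rm rev}}\mapsto\xi$ defines a homomorphism.

Given $x\neq0$ in $M^\alpha$, choose a longest word occurring in $x$ and a sequence of ascent swaps taking it to $\mathbf t$. No other word is taken to $\mathbf t$ by this sequence, so $\xi(xu_{i_1}\cdots u_{i_p})\neq0$. Hence the homomorphism is onto, and it is bijective by dimension. As this holds over every field, it holds over $\mathbb Z$.

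Now dualize the quotient map from $M^{\alpha^{\rm rev}}$ to the trivial module. We get a homogeneous integral vector of $M^\alpha$ that is killed by all $u_i$ and is nonzero over every field. Its longest words have no ascents, so over every field its coefficient of $[\mathbf t]$ is nonzero. That coefficient is therefore $\pm1$. ∎

Suppose that $\nu$ refines $\alpha$. Applying Lemma 2.2(2) in each factor of $H_\alpha$ gives a homogeneous element $y_{\nu\alpha}\in H_\alpha$ whose image in $\Bbbk\otimes_{H_\nu}H_\alpha$ is killed by the generators of $H_\alpha$. Consequently

$$X^\nu y_{\nu\alpha}\subseteq X^\alpha\quad\text{for every module }X.\tag{2.2}$$

The longest term of $y_{\nu\alpha}$ is $\pm u_w$, where $w$ reverses the order of the $\nu$-blocks inside each $\alpha$-block.

A word is *$\alpha$-increasing* or *$\alpha$-decreasing* if it is weakly so on each block of $\alpha$. For an $\alpha$-increasing word $\mathbf b$, let $\nu(\mathbf b)$ be the refinement of $\alpha$ obtained by cutting each block into its maximal constant runs. If $x\in(M^\beta)^{\nu(\mathbf b)}$ has leading word $\mathbf b$, then the leading word of $xy_{\nu(\mathbf b)\alpha}$ is $\mathbf b$ with each $\alpha$-block reversed.

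**Lemma 2.3.** *For each word $\mathbf a$ of content $\beta$ there is an integral vector $v_{\mathbf a}\in M^\beta$ with leading word $\mathbf a$ such that $v_{\mathbf a}u_i=0$ whenever $a_i\ge a_{i+1}$.*

*Proof.* We use induction on $\ell(\mathbf a)$. If the length is zero, take $m_\beta$. Otherwise let the blocks of $\alpha$ be the maximal weakly decreasing runs of $\mathbf a$, and let $\mathbf b$ be obtained by reversing each of them. Then $\mathbf b$ is $\alpha$-increasing and shorter than $\mathbf a$, and $v_{\mathbf b}\in(M^\beta)^{\nu(\mathbf b)}$. Put $v_{\mathbf a}=v_{\mathbf b}y_{\nu(\mathbf b)\alpha}$. ∎

### 2.3 The Mackey decomposition

**Proposition 2.4.** *Let $\alpha,\beta$ be compositions of $n$, and let $\mathbf b$ run over the $\alpha$-increasing words of content $\beta$.*

1. *As a graded $H_\alpha$-module, $M^\beta=\bigoplus_{\mathbf b}v_{\mathbf b}H_\alpha$, and $v_{\mathbf b}H_\alpha\cong\Pi^{\ell(\mathbf b)}\,\Bbbk\otimes_{H_{\nu(\mathbf b)}}H_\alpha$.*
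2. *Any family in $(M^\beta)^\alpha$ whose leading words are the $\alpha$-decreasing words, each occurring once, is a basis compatible with the filtration by length. One such family is $v_{\mathbf b}y_{\nu(\mathbf b)\alpha}$, and the corresponding map $M^\alpha\to M^\beta$ factors through $M^{\nu(\mathbf b)}$.*
3. *Summing over double cosets $c\in\mathfrak S_\beta\backslash\mathfrak S_n/\mathfrak S_\alpha$, with $\ell(c)$ the minimal length,*
$$\dim_\pi\big(M^\beta\otimes_{H_\alpha}\Bbbk\big)=\sum_c\pi^{\ell(c)}.$$

*Proof.* The vector $v_{\mathbf b}$ defines a map from $\Bbbk\otimes_{H_{\nu(\mathbf b)}}H_\alpha$ to $M^\beta$. The leading words of the images of the standard basis are the rearrangements of $\mathbf b$ within the blocks of $\alpha$, each once. As $\mathbf b$ varies, every word occurs exactly once. This proves (1).

The longest words in a vector of $(M^\beta)^\alpha$ are $\alpha$-decreasing. Subtracting members of the family and inducting on length proves (2).

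Finally, the words $\mathbf b$ are those of the minimal double coset representatives, so (3) follows from (1). ∎

We define the *Schur superalgebra*

$$S(n)=\operatorname{End}_{H_n}\Big(\bigoplus_{\alpha}M^\alpha\Big),$$

the sum being over all compositions of $n$. Let $1_\alpha$ be the projection onto $M^\alpha$, so that $1_\beta S(n)1_\alpha=\operatorname{Hom}(M^\alpha,M^\beta)$. By Proposition 2.4(2), the dimension of this space is the number of $\mathbb N$-matrices with row sums $\alpha$ and column sums $\beta$. Moreover, $S(n)$ is obtained by base change from a superalgebra that is free over $\mathbb Z$.

By Lemma 2.2, the twist of $(M^\alpha)^*$ by the flip is isomorphic to $M^\alpha$ up to parity. Transposing maps therefore gives an anti-automorphism $\#$ of $S(n)$, defined over $\mathbb Z$, which fixes each $1_\alpha$.

## 3 A basis of semistandard tableaux

In this section $S=S(n)$. For a partition $\lambda$, let $J_{\ge\lambda}$ be the two-sided ideal generated by the $1_\alpha$ with $\alpha^+\ge\lambda$, and define $J_{>\lambda}$ similarly. These ideals are graded and stable under $\#$.

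### 3.1 Straightening

A *tableau* of shape $\alpha$ and content $\beta$ is a filling with weakly increasing rows of lengths $\alpha_1,\alpha_2,\dots$. Reading each row from right to left, starting with the top row, gives a bijection $T\mapsto\mathbf a(T)$ onto the $\alpha$-decreasing words. Define $\varphi_T\colon M^\alpha\to M^\beta$ by $\varphi_T(m_\alpha)=v_{\mathbf a(T)}$. These maps form a basis of $1_\beta S1_\alpha$. If row $i$ of $T$ is filled with $i$ for every $i$, then $\varphi_T=1_\alpha$.

**Lemma 3.1.** *Suppose that $T$ has $p$ entries $\ge j$ in row $i$ and $p'$ entries $\le j$ in row $i+1$. Let $\mu$ be obtained from $\alpha$ by replacing $\alpha_i,\alpha_{i+1}$ with $\alpha_i-p,\ p+p',\ \alpha_{i+1}-p'$. Then some map $M^\alpha\to M^\beta$ factors through $M^\mu$ and sends $m_\alpha$ to a vector with leading word $\mathbf a(T)$.*

*Proof.* Rows $i$ and $i+1$ contribute a subword $AA'B'B$ to $\mathbf a(T)$. Here $A$ consists of the $p$ entries $\ge j$ of row $i$, and $B$ consists of the $p'$ entries $\le j$ of row $i+1$. Let $\mathbf c$ be the word with $A'ABB'$ in place of this subword. It is $\mu$-decreasing.

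Let $\nu$ be obtained from $\alpha$ by replacing $\alpha_i,\alpha_{i+1}$ with the lengths of $A',A,B,B'$. It refines both $\alpha$ and $\mu$. Consider

$$M^\alpha\to M^\nu\to M^\mu\to M^\beta,\qquad m_\alpha\mapsto m_\nu y_{\nu\alpha}\mapsto m_\mu y_{\nu\alpha}\mapsto v_{\mathbf c}y_{\nu\alpha}.$$

Every letter of $A'$ is smaller than every letter of $A$, and every letter of $B$ is smaller than every letter of $B'$. So the last vector has leading word $\mathbf a(T)$. ∎

**Corollary 3.2.** *Modulo $J_{>\lambda}$, the space $S1_\lambda$ is spanned by the $\varphi_T$ with $T$ semistandard of shape $\lambda$.*

*Proof.* If $T$ is not semistandard, then $T(i,c)\ge T(i+1,c)$ for some row $i$ and column $c$. Apply Lemma 3.1 with $j=T(i+1,c)$. Then $p+p'>\lambda_i$, so $\mu^+>\lambda$. Hence $\varphi_T$ is congruent modulo $J_{>\lambda}$ to a combination of $\varphi_{T'}$ with shorter words. Induction on length finishes the proof. ∎

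### 3.2 Reordering the parts of a composition

So far the lower order terms in the last relation of (1.1) have played no role. They enter through the following lemma.

**Lemma 3.3.** *If $\beta$ has at most two parts, then $u_iu_{i\pm1}u_i=-u_i$ on $M^\beta$.*

*Proof.* Let $z$ be the common value of the two sides of the last relation in (1.1). Then $z$ is a right multiple of both $u_i$ and $u_{i+1}$, and $u_iz=u_{i+1}z=0$. Restrict $M^\beta$ to the subalgebra generated by $u_i$ and $u_{i+1}$. Any three letters of a word of content $\beta$ include a repetition, so each summand in Proposition 2.4(1) is generated by a vector killed by $u_i$ or by $u_{i+1}$. Therefore $z$ kills every summand. ∎

**Lemma 3.4.** *If $\alpha^+=\lambda$, then $1_\alpha\in S1_\lambda S+J_{>\lambda}$.*

*Proof.* First let $\alpha=(k,l)$ with $d=l-k>0$. The tableaux of shape and content $(k,l)$ are determined by the number $j$ of 2's in the first row, and $j=0$ gives the identity map. For $j\geq1$, Lemma 3.1, applied to the first row and the letter 2, gives a map with the same leading word that factors through $M^{(k-j,l+j)}$. So

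$$\operatorname{End}(M^{(k,l)})=\Bbbk\,1_{(k,l)}+I,$$

where $I$ is spanned by maps factoring through the modules $M^{(k-j,l+j)}$ with $j\ge1$. We will find an endomorphism that factors through $M^{(l,k)}$ and does not lie in $I$.

Put

$$Z=u_1u_3\cdots u_{2k-1},\qquad Z'=u_{d+1}u_{d+3}\cdots u_{n-1}.$$

Apply Proposition 2.4(1) to the parabolic subalgebra of type $(2^k,1^d)$. The element $Z$ has rank one on each free summand and kills the others. For a two-part $\beta$, the free summands correspond to the words beginning with $(12)^k$. Thus $M^{(k,l)}Z$ and $M^{(l,k)}Z$ are lines, and $M^{(k-j,l+j)}Z=0$ for $j\geq1$. In particular, $I$ kills the line $M^{(k,l)}Z$.

Modulo the relations of Lemma 3.3, the elements $Z$ and $Z'$ generate the same two-sided ideal. Indeed, if a product $Y$ of generators commutes up to sign with $u_p$ and $u_{p+1}$, then $Yu_p=\pm u_p(Yu_{p+1})u_p$, and likewise with $p$ and $p+1$ interchanged. This lets us move the factors of $Z$ to the right one step at a time, beginning with the last. So a submodule of a two-part permutation module is killed by $Z$ if and only if it is killed by $Z'$.

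Define maps

$$\varphi\colon M^{(k,l)}\to M^{(l,k)},\quad m_{(k,l)}\mapsto v_{1^k2^k1^d},\qquad\qquad \psi\colon M^{(l,k)}\to M^{(k,l)},\quad m_{(l,k)}\mapsto v_{2^d1^k2^k}.$$

Ascent swaps take $1^k2^k$ to $(12)^k$. So the image of $\varphi$ contains a vector with leading word $(12)^k1^d$, which is not killed by $Z$. Similarly, the image of $\psi$ contains a vector with leading word $2^d(12)^k$, which is not killed by $Z'$. Hence neither image is killed by $Z$.

It follows that $\varphi$ and $\psi$ restrict to isomorphisms between the two lines, and so $\psi\varphi\notin I$. Therefore $1_{(k,l)}\in\Bbbk\,\psi\varphi+I$.

For general $\alpha$, apply this to adjacent parts $k<l$ and induce to $H_n$. Replacing $k,l$ by $k-j,l+j$ increases $\alpha^+$. So modulo $J_{>\lambda}$, the idempotent $1_\alpha$ lies in the ideal generated by the idempotent with these two parts interchanged. Repeat until the parts are sorted. ∎

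### 3.3 Quasi-heredity

**Theorem 3.5.** *The products $\varphi_T\varphi_{T'}^\#$, for pairs of semistandard tableaux of the same shape, form a basis of $S(n)$, over $\Bbbk$ and over $\mathbb Z$. Those of shape $\ge\lambda$ span $J_{\ge\lambda}$. These ideals form a heredity chain, so $S(n)$ is quasi-hereditary. The standard module*

$$W(\lambda)=S1_\lambda/J_{>\lambda}1_\lambda$$

*is graded, and has a basis consisting of the $\varphi_T$ with $T$ semistandard of shape $\lambda$.*

*Proof.* Lemma 3.4 gives $J_{\ge\lambda}=S1_\lambda S+J_{>\lambda}$. By Corollary 3.2 and its image under $\#$, the products of shape $\lambda$ span $J_{\ge\lambda}$ modulo $J_{>\lambda}$. So the products span $S$.

By the RSK correspondence, the number of products lying in $1_\beta S1_\alpha$ is the number of $\mathbb N$-matrices with margins $\alpha,\beta$. This is the dimension of $1_\beta S1_\alpha$, so the products form a basis. They are integral and form a basis over every field, hence over $\mathbb Z$.

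Put $S'=S/J_{>\lambda}$. The only semistandard tableau of content $\lambda$ and shape $\le\lambda$ is the one giving $1_\lambda$, so $1_\lambda S'1_\lambda=\Bbbk$. Multiplication $S'1_\lambda\otimes1_\lambda S'\to J_{\ge\lambda}/J_{>\lambda}$ is bijective by the basis just found. Thus $J_{\ge\lambda}/J_{>\lambda}$ is a heredity ideal of $S'$. ∎

We record some standard consequences [CPS]. The algebra $S$ has finite global dimension. The radical of $W(\lambda)$ is the graded submodule $\{x:1_\lambda Sx=0\}$, and the quotient $L(\lambda)$ is absolutely simple. The *weight space* $1_\alpha L(\lambda)$ vanishes if $\alpha^+>\lambda$, and $1_\lambda L(\lambda)$ is an even line. The simple graded modules are the $L(\lambda)$ and $\Pi L(\lambda)$.

Writing $P_\alpha=S1_\alpha$, we have in the graded Grothendieck group

$$[W(\lambda)]\in[L(\lambda)]+\sum_{\mu<\lambda}\mathbb N[\pi]\,[L(\mu)],\qquad [P_\lambda]\in[W(\lambda)]+\sum_{\mu>\lambda}\mathbb N[\pi]\,[W(\mu)].\tag{3.1}$$

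Since $1_\omega S1_\omega=H_n$, the spaces $1_\omega W(\lambda)$ are Specht modules for $H_n$, with bases indexed by standard tableaux. In particular, the spin Hecke algebra at an eighth root of unity has a Specht module for every partition, although its generic simple supermodules are indexed by strict partitions.

## 4 The categorification of $\Lambda^{-1}$

### 4.1 Induction, restriction and duality

Let $\mathcal P_n$ be the category of finite-dimensional graded left $S(n)$-modules and even maps. The groups $\operatorname{Hom}$ and $\operatorname{Ext}$ are taken with their full $\mathbb Z/2$-grading. The group $K=\bigoplus_nK_0(\mathcal P_n)$ is free over $\mathbb Z[\pi]/(\pi^2-1)$, with basis $[L(\lambda)]$.

An object $F$ of $\mathcal P_n$ is the same thing as a parity-preserving linear functor $X\mapsto F(X)$ on finite direct sums of the modules $M^\alpha$ and $\Pi M^\alpha$, with $F(M^\alpha)=1_\alpha F$. For example, $P_\alpha(X)=X^\alpha$.

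By Lemma 2.2, the formula $F^\vee(X)=F(X^*)^*$ defines an exact duality on $\mathcal P_n$. Up to parity, $1_\alpha F^\vee$ is dual to $1_{\alpha^{\rm rev}}F$. Put

$$I_\alpha=P_\alpha^\vee,\qquad \nabla(\lambda)=W(\lambda)^\vee.$$

The $I_\alpha$ are injective, with $I_\alpha(X)=X\otimes_{H_\alpha}\Bbbk$. The $\nabla(\lambda)$ are the costandard modules.

Let $n=n'+n''$. Inducing $M^\alpha\boxtimes M^\beta$ from $H_{n'}\otimes H_{n''}$ to $H_n$ gives $M^{\alpha\beta}$. This defines a nonunital homomorphism

$$S(n')\otimes S(n'')\to S(n),\qquad 1_\alpha\otimes1_\beta\mapsto1_{\alpha\beta},$$

which we call *concatenation*. It is associative. Let $1_{n',n''}$ be the image of the unit, and define induction and restriction by

$$F\circ G=S(n)1_{n',n''}\otimes_{S(n')\otimes S(n'')}(F\boxtimes G),\qquad \operatorname{Res}F=\bigoplus_{n'+n''=n}1_{n',n''}F .$$

Proposition 2.4(1) decomposes the restriction of $M^\gamma$ to $H_{n'}\otimes H_{n''}$ into parity shifts of the modules $M^{\gamma'}\boxtimes M^{\gamma''}$. Here $\gamma=\gamma'+\gamma''$ is a sum of nonnegative integer vectors of sizes $n'$ and $n''$, and the shift is $\kappa=\sum_{i>j}\gamma'_i\gamma''_j$. By Frobenius reciprocity, $(F\circ G)(X)$ is the value of $F\boxtimes G$ on the restriction of $X$. Hence, naturally in $F$ and $G$,

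$$1_\gamma(F\circ G)\cong\bigoplus_{\gamma'+\gamma''=\gamma}\Pi^{\kappa}\big(1_{\gamma'}F\otimes1_{\gamma''}G\big).\tag{4.1}$$

So $\circ$ is an exact monoidal structure on $\bigoplus_n\mathcal P_n$. The same description shows that $I_\alpha\circ I_\beta\cong I_{\alpha\beta}$.

The simple graded modules of $S(n')\otimes S(n'')$ are the $L(\lambda)\boxtimes L(\mu)$ and their shifts. Thus $\operatorname{Res}$ defines a coproduct on $K$. We also have the Euler form

$$\langle F,G\rangle=\sum_i(-1)^i\dim_\pi\operatorname{Ext}^i(F^\vee,G).$$

Finally, let $E_n=W(1^n)$, an even line of weight $\omega$, and let $E_\alpha=E_{\alpha_1}\circ E_{\alpha_2}\circ\cdots$.

In characteristic 2, forgetting the grading gives the strict polynomial functors of [FS] with their tensor product. There $P_\alpha$, $I_\alpha$ and $E_\alpha$ are products of divided, symmetric and exterior powers.

### 4.2 Supercharacters

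Let $q=\pm1$. We use the following facts about $\Lambda^q$ over $\mathbb Z$. They are classical for $q=1$, and are proved in [EK, §§2.1, 2.2, 3.3] for $q=-1$.

- The $h_\lambda$ form a basis. The form is symmetric and nondegenerate, and $(h_\alpha,h_\beta)=\sum_cq^{\ell(c)}$, summed over double cosets.
- Product and coproduct are adjoint for the form $(x\otimes y,x'\otimes y')=(x,x')(y,y')$. With $\kappa$ as above, $\Delta(h_\gamma)=\sum q^\kappa h_{\gamma'}\otimes h_{\gamma''}$.
- The element $e_n$ is characterized by $(e_n,h_\alpha)=\delta_{\alpha,\omega}$.
- The element $s_\lambda$ is the unique element of $h_\lambda+\operatorname{span}\{h_\mu:\mu>\lambda\}$ that is orthogonal to every $h_\mu$ with $\mu>\lambda$. Its norm is $q^{n(\lambda)}$, where $n(\lambda)=\sum(i-1)\lambda_i$.

Write $\dim_q$ for the value of $\dim_\pi$ at $\pi=q$.

**Theorem 4.1.** *For each $F\in\mathcal P_n$ there is a unique $\operatorname{ch}_qF\in\Lambda^q$ of degree $n$ such that*

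$$(\operatorname{ch}_qF,h_\alpha)=\dim_q1_\alpha F\quad\text{for all compositions }\alpha\text{ of }n.\tag{4.2}$$

*The map $\operatorname{ch}_q\colon K/(\pi-q)\to\Lambda^q$ is an isomorphism. It takes $\circ$ to the product, $\operatorname{Res}$ to the coproduct, and the Euler form to the bilinear form. Moreover,*

$$\operatorname{ch}_qI_\alpha=h_\alpha,\qquad\operatorname{ch}_qE_\alpha=e_\alpha,\qquad\operatorname{ch}_q\nabla(\lambda)=s_\lambda.$$

*Proof.* Uniqueness follows from nondegeneracy. Proposition 2.4(3) says that $h_\beta$ satisfies (4.2) for $F=I_\beta$. By (3.1) and duality, the $[I_\lambda]$ form a basis of $K$. So $\operatorname{ch}_q$ exists by linearity. It takes a basis to a basis and is therefore an isomorphism.

It is multiplicative because $I_\alpha\circ I_\beta\cong I_{\alpha\beta}$. It is comultiplicative because

$$(\Delta\operatorname{ch}_qF,\ h_\alpha\otimes h_\beta)=(\operatorname{ch}_qF,\ h_\alpha h_\beta)=\dim_q1_{\alpha\beta}F=\dim_q(1_\alpha\otimes1_\beta)\operatorname{Res}F.$$

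Since $I_\alpha^\vee=P_\alpha$ is projective, $\langle I_\alpha,G\rangle=\dim_\pi1_\alpha G$. At $\pi=q$ this is $(h_\alpha,\operatorname{ch}_qG)$, so the two forms agree.

The weights of $E_n$ give $\operatorname{ch}_qE_n=e_n$, and hence $\operatorname{ch}_qE_\alpha=e_\alpha$.

Inverting the second relation in (3.1) and dualizing, we find that $\operatorname{ch}_q\nabla(\lambda)$ lies in $h_\lambda+\operatorname{span}\{h_\mu:\mu>\lambda\}$. For $\mu>\lambda$, the idempotent $1_{\mu^{\rm rev}}$ lies in $J_{>\lambda}$ and kills $W(\lambda)$. So $1_\mu\nabla(\lambda)=0$, which means that $\operatorname{ch}_q\nabla(\lambda)$ is orthogonal to $h_\mu$. Therefore $\operatorname{ch}_q\nabla(\lambda)=s_\lambda$. ∎

Theorems 3.5 and 4.1 together prove the Main Theorem. Each sign in $\Lambda^{-1}$ now records a parity. For instance, $\operatorname{Hom}(P_\lambda,E_{\lambda^T})$ is a line, by the case $q=1$. Its parity is the sign $(h_\lambda,e_{\lambda^T})$ that prompted the question in [EK].

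The simple modules also give $\Lambda^{-1}$ a basis whose structure constants, for both product and coproduct, come from $\mathbb N[\pi]$.

**Example 4.2.** The natural surjection $X\to X/Xu_1$ gives an exact sequence

$$0\to\Pi E_2\to I_{(1,1)}\to I_{(2)}\to0.$$

This lifts the relation $e_2=h_2-h_1^2$. Here $W(1,1)=E_2$ and $\nabla(1,1)=\Pi E_2$, which is why $s_{(1,1)}$ has norm $-1$.

In degree 3 we have $M^{(2,1)}\cong\Bbbk\oplus D$ and $M^{(1,2)}\cong\Bbbk\oplus\Pi D$, where $D$ is spanned by $m_{(2,1)}u_2$ and $m_{(2,1)}u_2u_1$. At $\pi=1$ this gives $h_1h_2=h_2h_1$. At $\pi=-1$ it gives $h_1h_2+h_2h_1=2h_3$.

**Corollary 4.3.** *Suppose that $\Bbbk$ has characteristic 0 or 2. The dimension of $\operatorname{Hom}(W(\lambda),\nabla(\mu)\circ\nabla(\nu))$ is the classical Littlewood–Richardson coefficient. Its superdimension is $(-1)^{n(\lambda)}$ times the odd one.*

*Proof.* By Theorem 4.1 it suffices to show that the higher Ext groups vanish. In characteristic 2, a tensor product of Schur functors has a filtration by Schur functors [B], and the vanishing follows. Both modules have $\mathbb Z$-free forms, so the Ext groups are computed by base change from a complex of finitely generated free abelian groups. Vanishing modulo 2 then implies vanishing in characteristic zero. ∎

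## 5 The odd Frobenius map

In this section $\sigma=-1$, except where a superscript $+$ appears. We regard $S^+(r)$ and its modules as ungraded.

### 5.1 The quotient by odd weights

Let $N\subset S(2r)$ be the ideal generated by the $1_\alpha$ for which $\alpha$ has an odd part, and let $\bar S=S(2r)/N$.

**Theorem 5.1.** *Over any field, $\bar S$ is purely even and isomorphic to $S^+(r)$. The resulting surjection*

$$\operatorname{Fr}\colon S^-(2r)\to S^+(r),\qquad 1_{2\alpha}\mapsto1_\alpha,$$

*commutes with concatenation, and $\operatorname{Fr}^*(F\circ G)\cong\operatorname{Fr}^*F\circ\operatorname{Fr}^*G$.*

Put $\tau=(2^r)$ and $\bar H=1_\tau\bar S1_\tau$. For a composition $\beta$ of $r$, let $\Phi(\beta)=1_{2\beta}\bar S1_\tau$. This is a right $\bar H$-module and a quotient of $(M^{2\beta})^\tau$. For a word $\mathbf c$, let $\mathbf c^{(2)}=c_1c_1c_2c_2\cdots$ be the *doubled* word. Its length is $4\ell(\mathbf c)$.

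**Lemma 5.2.** *The images $\bar v_{\mathbf c}$ of the vectors $v_{\mathbf c^{(2)}}$, for $\mathbf c$ of content $\beta$, form a basis of $\Phi(\beta)$. The map*

$$1_{2\beta}\bar S1_{2\alpha}\to\operatorname{Hom}_{\bar H}(\Phi(\alpha),\Phi(\beta))$$

*is injective. Its source is purely even and has the same dimension as $1_\beta S^+(r)1_\alpha$.*

*Proof.* For $X=M^\gamma$, put $X_0=X^\tau\cap\sum_iXu_{2i-1}$. The basis $v_{\mathbf b}y_{\nu(\mathbf b)\tau}$ of $X^\tau$ has one member in each summand of Proposition 2.4(1). If $\mathbf b$ is doubled, the summand is trivial. Otherwise the basis vector lies in $X_0$, and the corresponding map factors through $M^{\nu(\mathbf b)}$, where $\nu(\mathbf b)$ has a part equal to 1.

So $X_0$ is spanned by the basis vectors with $\mathbf b$ not doubled, and $X_0\subseteq1_\gamma N1_\tau$. Conversely, homomorphisms preserve the subspaces $X_0$, and $X_0=X^\tau$ if $\gamma$ has an odd part. Hence $X_0=1_\gamma N1_\tau$, which proves the first claim.

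By Proposition 2.4(2), the space $1_{2\beta}\bar S1_{2\alpha}$ is spanned by the maps indexed by doubled $2\alpha$-increasing words, since the others lie in $N$. These maps are even. Composing them with the projection $M^\tau\to M^{2\alpha}$ gives vectors with distinct doubled leading words, and these are independent in $\Phi(\beta)$. The indexing words are the doubles of the $\alpha$-increasing words of content $\beta$. The remaining claims follow. ∎

For $1\le i<r$, put

$$y_i=u_{2i}\,(u_{2i-1}u_{2i+1}u_{2i}+u_{2i-1}-u_{2i+1}).$$

For $m=m_{(2,2)}$, Lemma 3.3 gives

$$my_1u_1=mu_2u_3u_1-mu_2u_3u_1=0,\quad my_1u_2=-mu_2+mu_2=0,\quad my_1u_3=-mu_2u_1u_3+mu_2u_1u_3=0.$$

So $y_1$ is a choice of the element $y_{(2,2),(4)}$ in (2.2). It has no constant term. For $\sigma=1$ the corresponding element has constant term 2, and this is where the two towers part ways.

It follows that $m_\tau\mapsto m_\tau y_i$ is an endomorphism of $M^\tau$. Let $b_i$ be its image in $\bar H$. It acts on $\Phi(\beta)$ as right multiplication by $y_i$. The longest term of $y_i$ interchanges two adjacent blocks of size 2, so

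$$\bar v_{\mathbf c}b_i=\pm\bar v_{\mathbf cs_i}+\text{shorter terms}\qquad\text{if }c_i<c_{i+1}.\tag{5.1}$$

Therefore the $b_i$ generate $\bar H=\Phi(\omega)$, which has dimension $r!$. Likewise the image $\bar m$ of $m_{2\beta}$ generates $\Phi(\beta)$.

**Lemma 5.3.** *The $b_i$ satisfy the relations (1.1) with $\sigma=1$.*

*Proof.* The element $y_i$ begins with $u_{2i}$, and $m_\tau y_iu_{2i}=0$. So $b_i^2=0$. The $y_i$ are even, so distant ones commute. By concatenation it suffices to prove the third relation for $r=3$.

We first compare longest terms, working in the associated graded algebra of $H_6$. Let $B_1=u_2u_1u_3u_2$ and $B_2=u_4u_3u_5u_4$. Let $C=u_1u_2u_3u_4$ and $C'=u_2u_3u_4u_5$.

For $i=1,2,3$ we have $Cu_i=u_{i+1}C$, using one braid relation and two anticommutations. Similarly $C'u_{i+1}=u_{i+2}C'$. So $C'CB_1=B_2C'C$. Anticommutations alone give $B_1B_2=\pm C'C$. Hence $B_1B_2B_1=B_2B_1B_2$, and in $\bar H$ we have

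$$b_1b_2b_1-b_2b_1b_2=p+p_1b_1+p_2b_2+p_{12}b_1b_2+p_{21}b_2b_1\tag{5.2}$$

for some scalars.

To find these scalars we compute in $M^{(4,2)}$, using Lemma 3.3. The generator $m$ is killed by every $u_i$ except $u_4$. Put $x=mu_4u_3u_2$ and $x'=xu_5u_4$. Then

$$my_2u_2=x+x',\qquad xu_3=-mu_4u_3,\qquad xu_4=0,\qquad x'u_3u_4=-x',\qquad x'u_1u_2=-x'.$$

Taking the three terms of $(u_1u_3u_2+u_1-u_3)u_4$ in turn, we obtain

$$x\,(u_1u_3u_2+u_1-u_3)u_4=0+0-mu_4,$$

$$x'(u_1u_3u_2+u_1-u_3)u_4=-x'+0+x'=0.$$

So $my_2y_1u_4=-mu_4$. Since $y_2$ begins with $u_4$, it follows that $my_2y_1y_2=-my_2$.

Now apply (5.2) to $\bar m\in\Phi(2,1)$. We have $\bar mb_1=0$, so the left side gives $\bar mb_2$. The vectors $\bar m$, $\bar mb_2$ and $\bar mb_2b_1$ are independent by (5.1). Hence $p=p_{21}=0$ and $p_2=1$.

The flip of $H_6$ sends $y_1$ to $-y_2$ and $y_2$ to $-y_1$. So $my_1y_2y_1=-my_1$ in $M^{(2,4)}$. Applying (5.2) to $\bar m\in\Phi(1,2)$ gives $p_1=-1$ and $p_{12}=0$. ∎

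*Proof of Theorem 5.1.* Lemma 5.3 gives a surjection $H_r^+\to\bar H$, which is an isomorphism by dimension. If $s_i\in\mathfrak S_\beta$, then $m_{2\beta}u_{2i}=0$, and so $\bar mb_i=0$. Thus $\Phi(\beta)$ is a quotient of the permutation module of type $\beta$ for $H_r^+$. The two have the same dimension and are therefore isomorphic. By Lemma 5.2, the action of $\bar S$ on $\bigoplus_\beta\Phi(\beta)$ gives an isomorphism $\bar S\cong S^+(r)$.

This isomorphism commutes with concatenation because the elements $b_i$ and the generators $\bar m$ do. By (4.1), all weights of $\operatorname{Fr}^*F\circ\operatorname{Fr}^*G$ have even parts. So this module is killed by $N$ and can be computed by induction in the quotient tower, which gives $\operatorname{Fr}^*(F\circ G)$. ∎

### 5.2 A Steinberg theorem with two steps

A partition $\lambda$ is *restricted* if $\lambda_i-\lambda_{i+1}\le1$ for all $i$. The proof below follows the functorial approach to Steinberg's theorem; compare [To].

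**Theorem 5.4.** *Suppose that $1_\omega L^-(\lambda)\ne0$. Then for every partition $\mu$,*

$$L^-(\lambda+2\mu)\cong L^-(\lambda)\circ\operatorname{Fr}^*L^+(\mu).$$

*In characteristic zero, the hypothesis holds for every restricted $\lambda$.*

*Proof.* Put $A=L^-(\lambda)$, $B=\operatorname{Fr}^*L^+(\mu)$ and $V=A\circ B$. Let $\omega=(1^{|\lambda|})$, and let $e=\sum_\delta1_{\omega\delta}$, summed over the compositions $\delta$ of $2|\mu|$.

All weights of $B$ have even parts. So in (4.1) with $\gamma=\omega\delta$, only the term with $\gamma''=(0,\dots,0,\delta)$ can be nonzero. Hence $\dim eV=\dim(1_\omega A\otimes B)$.

The space $1_\omega A\otimes B$ is a simple module over $1_\omega S(|\lambda|)1_\omega\otimes S(2|\mu|)$, and it generates $A\boxtimes B$. Its image under the canonical map to $V$ therefore generates $V$. So this map identifies it with $eV$. Consequently every graded submodule $U\subseteq V$ with $eU\neq0$ equals $V$.

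Let $U$ be any nonzero graded submodule of $V$. The simple module $A^\vee$ has a nonzero $\omega$-weight space, so up to parity it is a quotient of $P_\omega$. Thus $A$ embeds in $I_\omega$ up to parity. In the same way, $B$ embeds in $I_{\delta}$ for $\delta=(2\mu)^{\rm rev}$. By exactness of $\circ$, the module $U$ embeds in $I_{\omega\delta}$ up to parity.

Then $U^\vee$ is a nonzero quotient of $P_{\omega\delta}$, so $1_{(\omega\delta)^{\rm rev}}U\neq0$. The dimension of $1_\alpha U$ equals $(\operatorname{ch}_1U,h_\alpha)$, which does not depend on the order of the parts of $\alpha$. So $eU\neq0$, and $V$ is simple.

The leading monomial of $\operatorname{ch}_1V=\operatorname{ch}_1A\cdot\operatorname{ch}_1B$ is $x^{\lambda+2\mu}$. The corresponding weight space is even by (4.1). Hence $V\cong L^-(\lambda+2\mu)$.

For the last assertion, $\dim1_\omega L^-(\lambda)$ is the rank of the multiplication pairing

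$$1_\lambda S'1_\omega\times1_\omega S'1_\lambda\to1_\lambda S'1_\lambda=\Bbbk,\qquad S'=S/J_{>\lambda}.$$

By Theorem 3.5, this pairing is given by an integer matrix that does not depend on $\Bbbk$. In characteristic 2 we have the classical Schur algebra, for which the rank is nonzero when $\lambda$ is restricted [G1, §6.4]. So the rank is also nonzero in characteristic zero. ∎

Every partition can be written uniquely as $\lambda^0+2\lambda^1+4\lambda^2$ with $\lambda^0$ and $\lambda^1$ restricted. Write $\chi^\pm_\lambda=\operatorname{ch}_1L^\pm(\lambda)$, and let $f(x^k)$ denote the result of substituting $x_i^k$ for each variable of $f$.

**Corollary 5.5.** *In characteristic zero,*

$$\chi^-_{\lambda^0+2\lambda^1+4\lambda^2}(x)=\chi^-_{\lambda^0}(x)\;\chi^+_{\lambda^1}(x^2)\;s_{\lambda^2}(x^4),$$

*where $s_{\lambda^2}$ is the classical Schur function.*

*Proof.* The functor $\operatorname{Fr}^*$ doubles weights. Combine Theorem 5.4 with the quantum Steinberg theorem [D, §3.2], which at $q=-1$ in characteristic zero states that $\chi^+_{\lambda^1+2\lambda^2}(x)=\chi^+_{\lambda^1}(x)\,s_{\lambda^2}(x^2)$. ∎

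Because $S^-(n)$ and its standard modules are defined over $\mathbb Z$, its decomposition numbers in characteristic zero are lower bounds for those of the classical Schur algebra in characteristic 2. These bounds can be stronger than the usual ones from the $q$-Schur algebra, as the next examples show.

**Example 5.6.** In characteristic zero, $\chi^-_{(4)}=\sum x_i^4$. This is the character of the simple module in characteristic 2. By contrast, $\chi^+_{(4)}=\sum_{i\le j}x_i^2x_j^2$.

**Example 5.7.** For $n=2k+1$, imposing the extra relations $u_iu_{i+1}+u_{i+1}u_i=-1$ on $H_n^-$ gives a split Clifford algebra. This is a matrix algebra of size $2^k$, and its simple module is a specialization of Wang's basic spin module.

For $n=5$ we obtain a simple module of dimension 4 on which $u_1u_3\ne0$. In characteristic zero it has the form $1_\omega L^-(\lambda)$, and $\lambda$ is restricted by Theorem 5.4 and (4.1). Multiplication by $u_1u_3$ on $M^\omega$ factors through $M^{(2,2,1)}$, which forces $\lambda=(2,2,1)$. So $\dim1_\omega L^-(2,2,1)=4$, as in characteristic 2. The corresponding simple module of the complex Hecke algebra at $q=-1$ has dimension 5.

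## 6 Appendix: Data

We take $\sigma=-1$ and characteristic zero. The first table gives $\dim_\pi1_\mu L(\lambda)$ in degree 4, with $\lambda$ indexing the rows. The last three rows follow from Theorem 5.4. The second row comes from the two-dimensional simple $H_4$-module given by the matrix units $u_1=u_3=e_{12}$ and $u_2=-e_{21}$.

| | $(1^4)$ | $(211)$ | $(22)$ | $(31)$ | $(4)$ |
|---|---|---|---|---|---|
| $L(1^4)$ | $1$ | $0$ | $0$ | $0$ | $0$ |
| $L(211)$ | $1+\pi$ | $1$ | $0$ | $0$ | $0$ |
| $L(22)$ | $0$ | $0$ | $1$ | $0$ | $0$ |
| $L(31)$ | $0$ | $1$ | $0$ | $1$ | $0$ |
| $L(4)$ | $0$ | $0$ | $0$ | $0$ | $1$ |

The second table gives the graded composition multiplicities of $\Pi^{n(\lambda)}\nabla(\lambda)$, again with $\lambda$ indexing the rows.

| | $L(1^4)$ | $L(211)$ | $L(22)$ | $L(31)$ | $L(4)$ |
|---|---|---|---|---|---|
| $(1^4)$ | $1$ | $0$ | $0$ | $0$ | $0$ |
| $(211)$ | $1$ | $1$ | $0$ | $0$ | $0$ |
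| $(22)$ | $0$ | $1$ | $1$ | $0$ | $0$ |
| $(31)$ | $1$ | $\pi$ | $\pi$ | $1$ | $0$ |
| $(4)$ | $1$ | $0$ | $1$ | $1$ | $1$ |

The second matrix times the first is the Kostka matrix at $\pi=1$, and the odd Kostka matrix of [EK, §5.1] at $\pi=-1$. At $\pi=1$ the second table is the decomposition matrix of the Schur algebra in characteristic 2. For the complex $q$-Schur algebra at $q=-1$, the entry in row $(4)$ and column $L(22)$ is zero instead.

## References

[A] I. Angiono, A quantum version of the algebra of distributions of $SL_2$, *Publ. RIMS* 54 (2018).

[B] G. Boffi, The universal form of the Littlewood–Richardson rule, *Adv. Math.* 68 (1988).

[BK] J. Brundan and A. Kleshchev, Odd Grassmannian bimodules and derived equivalences for spin symmetric groups, arXiv:2203.14149.

[CPS] E. Cline, B. Parshall and L. Scott, Finite dimensional algebras and highest weight categories, *J. Reine Angew. Math.* 391 (1988).

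[D] S. Donkin, *The $q$-Schur Algebra*, Cambridge University Press, 1998.

[DJ] R. Dipper and G. James, The $q$-Schur algebra, *Proc. London Math. Soc.* 59 (1989).

[DW] J. Du and J. Wan, The queer $q$-Schur superalgebra, arXiv:1511.05412.

[E] A. P. Ellis, The odd Littlewood–Richardson rule, arXiv:1111.3932.

[EK] A. P. Ellis and M. Khovanov, The Hopf algebra of odd symmetric functions, *Adv. Math.* 231 (2012); arXiv:1107.5610.

[EKL] A. P. Ellis, M. Khovanov and A. D. Lauda, The odd nilHecke algebra and its diagrammatics, *Int. Math. Res. Not.* (2014).

[EL] A. P. Ellis and A. D. Lauda, An odd categorification of $U_q(\mathfrak{sl}_2)$, *Quantum Topol.* 7 (2016).

[FS] E. Friedlander and A. Suslin, Cohomology of finite group schemes over a field, *Invent. Math.* 127 (1997).

[G1] J. A. Green, *Polynomial Representations of $GL_n$*, Lecture Notes in Math. 830, Springer, 1980.

[G2] J. A. Green, Combinatorics and the Schur algebra, *J. Pure Appl. Algebra* 88 (1993).

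[L] G. Lusztig, On the character of certain irreducible modular representations, *Represent. Theory* 19 (2015).

[LR] A. D. Lauda and H. M. Russell, Oddification of the cohomology of type $A$ Springer varieties, arXiv:1203.0797.

[LW] G. Lusztig and G. Williamson, Billiards and tilting characters for $SL_3$, arXiv:1703.05898.

[Mo] M. Mori, A cellular approach to the Hecke–Clifford superalgebra, arXiv:1401.1722.

[Mu] G. E. Murphy, The representations of Hecke algebras of type $A_n$, *J. Algebra* 173 (1995).

[To] A. Touzé, Connectedness of cup products for polynomial representations of $GL_n$ and applications, *Ann. K-Theory* 3 (2018).

[Ts] S. Tsuchioka, Hecke–Clifford superalgebras and crystals of type $D_l^{(2)}$, arXiv:0907.4936.

[TU] J.-Y. Thibon and B.-C.-V. Ung, Quantum quasi-symmetric functions and Hecke algebras, *J. Phys. A* 29 (1996).

[W] W. Wang, Spin Hecke algebras of finite and affine types, *Adv. Math.* 212 (2007); arXiv:math/0611950.
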